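\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ph}{\varphi}
\newcommand{\wtl}{\widetilde}
\newcommand{\wht}{\widehat}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Constant surface curvature of 2-complexes]
{Constant surface curvature and the range of the curvature invariants of 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curvature invariants $\sigma_\pm(X)$ and $\rho_\pm(X)$ that Wilton attached to a finite irreducible 2-complex $X$. We prove that if all closed surfaces mapping essentially to $X$ have the same average curvature, then so do all irreducible complexes mapping essentially to $X$. Thus $\sigma_-(X)=\sigma_+(X)<\rho_+(X)$ is impossible, which refutes Wilton's expectation about the curvature constraints that can be realized. We also determine which rational triples occur as $(\sigma_-,\sigma_+,\rho_+)$ for branched 2-complexes, and which systems of equalities and inequalities between these invariants, $0$ and $1$ occur for ordinary 2-complexes.
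\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite {\em branched} 2-complex, that is, a finite 2-complex in which every face has a positive integer area. We call $X$ {\em standard} if all areas are $1$. The average curvature of $X$ is
$$
\kappa(X) := 1+\frac{\chi(X^{(1)})}{\Area(X)} ,
$$
where $X^{(1)}$ is the 1-skeleton. For a standard complex, this is the Euler characteristic per face. Wilton \cite{W24} defined $\rho_-(X)$ and $\rho_+(X)$ as the infimum and the supremum of $\kappa(Y)$ over the irreducible branched 2-complexes $Y$ with an essential map to $X$. Allowing only closed surfaces $Y$ gives the surface curvatures $\sigma_-(X)$ and $\sigma_+(X)$. The definitions are recalled in Section~2.
\smallskip

For a standard irreducible $X$, Wilton \cite{W22} proved that the four numbers are optima of linear programming problems and hence are rational, as Calegari \cite{Cal} had done for stable commutator length. He also proved \cite[Theorem A, Proposition C]{W24} that
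\begin{equation}\label{ineq}
-\infty<\rho_-(X)=\sigma_-(X)\le\sigma_+(X)\le\rho_+(X)\le 1
\end{equation}
and that
\begin{equation}\label{one}
\rho_+(X)=1 \quad\text{implies}\quad \sigma_+(X)=1 .
\end{equation}
In \cite[Section 1.2]{W24} he raised the question of which values the invariants can take. He stated there the expectation that $\sigma_+(X)<\rho_+(X)=1$ is the only collection of curvature constraints which is compatible with \eqref{ineq} and is realized by no finite irreducible 2-complex.
\smallskip

We show that there is a second obstruction.

\begin{thm}\label{th1}
Suppose that $X$ is a finite irreducible branched 2-complex with $\sigma_-(X)=\sigma_+(X)$. Then
$$
\rho_-(X)=\sigma_-(X)=\sigma_+(X)=\rho_+(X) .
$$
\end{thm}

For example, no complex satisfies $\sigma_-(X)\ge 0$, $\sigma_+(X)\le 0$ and $\rho_+(X)>0$, although any two of these conditions can hold together.
\smallskip

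The closest earlier result is Wilton's theorem \cite[Theorem D]{W24} that a standard complex with $\rho_-(X)=\rho_+(X)$ is {\em irrigid}. Roughly, this means that it is made of surfaces glued along their boundaries. By Theorem~\ref{th1}, the same conclusion follows from a hypothesis on surfaces alone.
\smallskip

Our second theorem answers the question about values for branched complexes and gives a corrected form of the expectation for standard ones.

\begin{thm}\label{th2}
Suppose that $a,b,c$ are rational numbers. Then the following hold.
\smallskip

$\rm{(a)}$ There is a finite irreducible branched 2-complex $X$ with
$(\sigma_-(X),\sigma_+(X),\rho_+(X))=(a,b,c)$ if and only if
\begin{equation}\label{range}
a\le b=c\le 1 \qquad\text{or}\qquad a<b<c<1 .
\end{equation}
The complex $X$ can be taken connected and, when $c<0$, standard.
\smallskip

$\rm{(b)}$ If \eqref{range} holds, then there is a finite connected irreducible standard 2-complex $X$ such that the numbers $\sigma_-(X),\sigma_+(X),\rho_+(X),0,1$ satisfy exactly the same pairwise equalities and strict inequalities as $a,b,c,0,1$.
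\end{thm}

The proof of $\rho_-(X)=\sigma_-(X)$ in \cite{W18}, \cite{W24} lowers the curvature by deleting a face from a finite cover. What remains after a deletion is in general not a surface, so this does not produce two surfaces of different curvature. We assume instead that the Euler characteristic of an essential surface is a linear function of its boundary, and we extend this linear identity to intersections of surface subgroups. A count in a Bass--Serre tree then shows that the curves along which other surfaces branch off a given one never cross. This is incompatible with the presence of a rigid vertex in the relative JSJ decomposition. The model for the argument is the classical fact that a 3-connected graph contains a subdivision of the complete graph on four vertices.

\section{Preliminaries}

We follow \cite[Sections 2--6]{W24}. All complexes are finite, and faces are attached along immersed loops. A {\em branched morphism} $Y\to X$ is combinatorial on 1-skeleta and maps each face onto a face as $z\mapsto z^k$, the area of the first face being $k$ times the area of the second. It is a {\em branched immersion} if it is injective on links of vertices. Folding factors any branched morphism as $Y\to\bar Y\to X$, with $\bar Y\to X$ a branched immersion. The morphism is {\em essential} if $Y\to\bar Y$ is a homotopy equivalence on 1-skeleta and a homeomorphism on the union of the open faces. In that case $\kappa(Y)=\kappa(\bar Y)$, and distinct corners at a vertex of $Y$ have distinct images in $X$.
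\smallskip

A complex is {\em visibly irreducible} if every link is connected, has at least two vertices, and has neither vertices of degree one nor cut vertices. A complex $X$ is {\em irreducible} if $X=\bar Y$ for some essential $Y\to X$ with $Y$ visibly irreducible.
\smallskip

A {\em pair} $(F,\A)$ consists of a finitely generated free group $F$ and an $F$-set $\A$ with finitely many orbits and infinite cyclic stabilizers. The elements of $\A$ will be called {\em lines}. We write $H_x$ for the stabilizer of an object $x$ in a group $H$, and $\chi(H):=1-\operatorname{rank}H$ for a free group $H$. A connected complex $Y$ defines a pair in which $F=\pi_1(Y^{(1)})$ and $\A$ is the set of lifts of the attaching loops to the universal cover of $Y^{(1)}$. A morphism of connected complexes is essential if and only if it is injective both on the groups and on the lines, so compositions of essential maps are essential. The complex $Y$ is irreducible if and only if its pair is {\em irreducible}: $|\A|\ge 2$ and $F$ has no nontrivial free product decomposition with every $F_\ell$ conjugate into a factor.
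\smallskip

A {\em surface in} $(F,\A)$ is a compact connected surface $S$ with $\chi(S)\le 0$, together with an embedding $\pi_1S\le F$ and an equivariant injection of the set of boundary components of the universal cover $\wtl S$ into $\A$. We call $\pi_1S$ a {\em surface subgroup}, and the lines in the image {\em boundary lines}. The boundary of $S$ is nonempty because $F$ is free. If $\chi(S)<0$, every equivariant map from the boundary components of $\wtl S$ to $\A$ is injective, since the stabilizers of two distinct components generate a noncyclic group. Finite covers and conjugates of surfaces are surfaces. An element of $\pi_1S$ is {\em peripheral} if it preserves a boundary component of $\wtl S$.
\smallskip

For an orbit $o\in F\backslash\A$, put
$$
\deg_o S:=\sum_{\ell}\,[F_\ell:(\pi_1S)_\ell] ,
$$
where $\ell$ runs over representatives of the $\pi_1S$-orbits of boundary lines in $o$. A {\em multisurface} is a nonempty finite disjoint union of surfaces, and $\deg_o$ is extended additively. A multisurface is {\em admissible of degree $n$} if $\deg_oS=n$ for all $o$.
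\smallskip

Suppose that $(F,\A)$ is the pair of a complex $Y$. A surface $S$ in it is represented by a map $S\to Y^{(1)}$ which is an immersion on $\partial S$ and for which the preimages of midpoints of edges are arcs. These arcs cut $S$ into disks. Taking the dual graph as a 1-skeleton and capping off $\partial S$, we get an essential map to $Y$ from a closed surface. In this way an admissible multisurface $S$ of degree $n$ gives a possibly disconnected closed surface of curvature
\begin{equation}\label{adm}
1+\frac{\chi(S)}{n\Area(Y)} .
\end{equation}

We say that a pair is {\em concise} if $F$ is noncyclic and $\ell\mapsto F_\ell$ is an injection into the set of maximal cyclic subgroups of $F$. In a concise pair, a nontrivial element fixes at most one line and every surface has $\chi<0$. A pair is {\em rigid} if it is concise and irreducible, $F$ has no nontrivial splitting over a cyclic group with all $F_\ell$ elliptic, and it is not the pair of a sphere with three holes and its boundary.
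\smallskip

We will use three structural results. The first is \cite[Theorem F]{W18}, together with the sentence that follows it there. The second is \cite[Theorem 8]{W12}, together with the existence of clean subgroups proved in the same paper.

\begin{TA}[Wilton]
Every concise irreducible pair contains an admissible multisurface.
\end{TA}

\begin{TB}[Wilton]
Let $(F,\A)$ be rigid. Every subgroup of finite index in $F$ contains a subgroup $\wht F$ of finite index such that $(\wht F,\A\setminus\wht F\ell)$ is irreducible for each $\ell\in\A$.
\end{TB}

The third is the relative JSJ decomposition \cite[Theorem 4.25]{Cas}. To obtain the form below, take the Bass--Serre tree of that decomposition and add a leaf for each maximal cyclic subgroup that contains some $F_\ell$ and is not already a vertex stabilizer.

\begin{TC}[Cashen]
Let $(F,\A)$ be irreducible and let $F$ be noncyclic. Then $F$ acts cocompactly on a bipartite tree $J$ with invariant vertex classes $V_0,V_1$, and there is an equivariant map $\A\to V_0$, with the following properties. The stabilizers of edges and of vertices in $V_0$ are infinite cyclic. Every $z\in V_0$ has at least two {\em sides}, a side being an edge at $z$ or a line mapped to $z$. For every $v\in V_1$, the group $F_v$ and the set $\A_v$ of edges at $v$ form either a rigid pair or the pair of a compact surface with $\chi<0$ and its boundary.
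\end{TC}

Finitely generated subgroups of a free group are separable \cite{Hall}, and so they are intersections of subgroups of finite index. The intersection of two of them is finitely generated \cite{How}. We also need the next four facts. Surfaces with $\chi<0$ are given hyperbolic metrics with geodesic boundary.

\begin{enumerate}
\item[(F1)] If $S$ is a compact hyperbolic surface and $A\le\pi_1S$ is nontrivial and finitely generated, then the convex core of $\wtl S/A$ embeds in a finite cover $S'$ of $S$ with $A\le\pi_1S'$, see \cite{Scott}. For cyclic $A$, the core is a closed geodesic.
\item[(F2)] If $U,K\le F$ are finitely generated and $A=U\cap K$, then there are subgroups $U'\le U$ and $K'\le K$ of finite index, both containing $A$, with $\langle U',K'\rangle=U'*_AK'$. This follows from \cite[Theorem 1]{Git} and the separability of $A$.
\item[(F3)] Let $S$ be a compact connected surface with $\chi(S)<0$ and boundary circles $\delta_1,\dots,\delta_j$. There is $k\ge1$ such that, for any positive integers $e_1,\dots,e_j$, some finite regular cover of $S$ has degree $ke_i$ on every circle over $\delta_i$. This is the omnipotence of free groups \cite{Wise}.
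\item[(F4)] A morphism of graphs of groups is $\pi_1$-injective if it is injective on vertex groups and induces a locally injective map of Bass--Serre trees, see \cite{Bass}.
\end{enumerate}

\section{Weights that vanish on all surfaces}

Let $(F,\A)$ be a concise pair and let $t:\A\to\mathbb Q$ be an $F$-invariant function. For a multisurface $S$, define
$$
\tau(S):=\chi(S)+\sum_{o\in F\backslash\A}t(o)\deg_oS .
$$
In Lemmas~\ref{lem1}--\ref{lem6} we assume the following property.

\begin{enumerate}
\item[(Z)] $\tau(S)=0$ for every surface $S$ in $(F,\A)$.
\end{enumerate}

For any finitely generated subgroup $H\le F$, we also define
$$
\tau(H):=\chi(H)+\sum_{\ell}t(\ell)\,[F_\ell:H_\ell] ,
$$
where $\ell$ runs over representatives of the $H$-orbits of lines with $H_\ell\ne1$. The sum is finite, since these orbits correspond to the circles in a pullback of immersions of finite graphs. Note that the trivial group has $\tau=1$.

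\begin{lemma}\label{lem1}
Suppose that $S$ is a surface and that a nontrivial nonperipheral element $h\in\pi_1S$ fixes a line $\ell$. Then $t(\ell)=0$. Consequently, $\tau(\pi_1S)=\tau(S)=0$.
\end{lemma}

\begin{proof}
By (F1), a power $h^k$ is represented by a simple closed geodesic in the interior of an orientable finite cover $S'$ of $S$. Cutting along this geodesic gives a multisurface $S''$ in $(F,\A)$ with
$$
\tau(S'')=\tau(S')+2\,t(\ell)\,[F_\ell:\langle h^k\rangle] .
$$
By (Z), $t(\ell)=0$. Hence only boundary lines contribute to $\tau(\pi_1S)$.
\end{proof}

An {\em amalgam} is a connected space $Z$ obtained from finitely many compact connected surfaces, called {\em pieces}, by identifying some of their boundary circles in triples by homeomorphisms. The resulting circles are the {\em bindings}, and each of them has three sides. The remaining boundary circles are {\em free}. We require that every piece either has $\chi<0$ or is an annulus with exactly one free circle, and that at most one side of each binding lies in an annulus. Finally, $Z$ comes with an embedding $U:=\pi_1Z\le F$ under which the group of every free circle fixes a line. In particular, a surface is an amalgam without bindings, and a connected finite cover of an amalgam is an amalgam. We put
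$$
\tau(Z):=\chi(Z)+\sum_\delta t(\ell_\delta)\,[F_{\ell_\delta}:\pi_1\delta] ,
$$
where $\delta$ runs over the free circles and $\ell_\delta$ is the line fixed by $\pi_1\delta$.
\smallskip

Let $T$ be the bipartite Bass--Serre tree of $Z$. Its vertices are the pieces and the bindings of the universal cover $\wtl Z$. A binding vertex has degree three, and its stabilizer fixes the three incident edges.
\smallskip

For $k\ge1$, take $2k$ copies of every piece of $Z$. Over each binding, glue the $6k$ circles in pairs so that each of the three unordered pairs of distinct sides occurs $k$ times. We call the result $D\to Z$ a {\em $k$-resolution} of $Z$. Let $\DD$ be the graph whose vertices are the pieces of $D\times_Z\wtl Z$ and whose edges are the gluing lines. Over each piece vertex of $T$ there are $2k$ vertices of $\DD$, and over each binding vertex there are $3k$ edges. Each of these has the same stabilizer in $U$ as the vertex below it.
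\smallskip

After its edges are subdivided, $\DD$ maps to $T$ locally injectively. Hence every component of $\DD$ is a tree that embeds in $T$, and every component of $D$ is $\pi_1$-injective. Every component of $D$ contains a piece with $\chi<0$. Therefore $D$ is a multisurface in $(F,\A)$, and the stabilizers in $U$ of the components of $\DD$ are surface subgroups.

\begin{lemma}\label{lem2}
Suppose that $Z$ is an amalgam and $1\ne h\in U=\pi_1Z$. Then the following hold.

$\rm{(a)}$ $\tau(Z)=0$.

$\rm{(b)}$ A nontrivial power of $h$ lies in a surface subgroup contained in $U$.

$\rm{(c)}$ If $h$ fixes a line $\ell$ with $t(\ell)\ne0$, then the fixed set of $h$ in $T$ is a single piece vertex.
\end{lemma}

\begin{proof}
(a) If $D$ is a $1$-resolution, then $2\tau(Z)=\tau(D)=0$.
\smallskip

(b) If $h$ is elliptic in $T$, then it fixes a piece vertex and hence a vertex of $\DD$. Assume that $h$ is hyperbolic. Up to the action of $\langle h\rangle$, its axis contains finitely many pairs $e,e'$ of consecutive edges meeting at a piece vertex. If $e'=ue$ with $u\in U$, then $u\notin U_e$. Since $U_e$ is separable, there is a normal subgroup $U'$ of finite index in $U$ such that $e'\notin U'e$ for all these pairs.

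Let $Z'$ be the corresponding cover of $Z$. A power of $h$ is represented in $Z'$ by a loop which makes $k$ visits to pieces, for some $k\ge1$. It changes side whenever it crosses a binding, and on each visit it enters and leaves through different boundary circles of the piece. Take $2k$ copies of each piece of $Z'$, use a different copy for each visit, and glue these copies in the order prescribed by the loop. At most $k$ gluings are made over any binding, so they can be completed to a $k$-resolution of $Z'$. The loop lifts to this resolution.
\smallskip

(c) By the proof of (b) and Lemma~\ref{lem1}, a nontrivial power $h'$ of $h$ preserves a free boundary line of a piece $\wtl P$ of $\wtl Z$. Suppose that $\wtl P$ covers an annulus. Then $h'$ lies in the group of a binding. In a resolution, this binding is represented by a curve with pieces of negative Euler characteristic on both sides. Such a curve is nonperipheral, so $t(\ell)=0$ by Lemma~\ref{lem1}, contrary to the hypothesis. Thus $\wtl P$ covers a piece with $\chi<0$, and $h'$ preserves no other boundary line of $\wtl P$. So $\wtl P$ is the only vertex fixed by $h'$, and therefore it is also the only vertex fixed by $h$.
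\end{proof}

Part (c) makes $\tau$ additive. Suppose that a subgroup $B\le U$ acts cocompactly on a subtree $T'$ of $T$, with finitely generated stabilizers. Then
\begin{equation}\label{add}
\tau(B)=\sum_{v}\tau(B_v)-\sum_{e}\tau(B_e) ,
\end{equation}
where $v$ and $e$ run over the vertices and edges of $B\backslash T'$. Indeed, this formula holds for $\chi$. If $t(\ell)\ne0$ and $B_\ell\ne1$, then $B_\ell$ fixes exactly one vertex of $T'$ and none of its nontrivial elements fixes an edge, so the orbit of $\ell$ contributes equally to both sides. For the same reason, the stabilizer of an edge or of a binding vertex has $\tau=1$ if it is trivial and $\tau=0$ otherwise.
\smallskip

Let $S$ be a surface. A nontrivial nonperipheral element $d\in\pi_1S$ will be called {\em branching} if there are a finite cover $S_0$ of $S$ and an amalgam $Z$ with the following properties. The surface $S_0$ is a union of pieces of $Z$, and the embedding $\pi_1Z\le F$ extends that of $\pi_1S_0$. Moreover, $S_0$ contains exactly one binding, which is a two-sided simple closed geodesic and is the image of the axis of $d$ in $\wtl S$. The set of branching elements is invariant under conjugation in $\pi_1S$.

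\begin{lemma}\label{lem3}
Suppose that $Z$ is an amalgam, $R$ is a surface, and $A:=\pi_1Z\cap\pi_1R$ is nontrivial. Then the following hold.

$\rm{(a)}$ $\tau(A)=0$.

$\rm{(b)}$ Assume that $Z=S$ is a surface and $A$ is noncyclic, and let $C$ be the convex core of $\wtl R/A$. Then every nontrivial element of $A=\pi_1C$ that is peripheral in $C$ is peripheral or branching in $S$.
\end{lemma}

\begin{proof}
(a) If $A$ is generated by a nonperipheral element of $\pi_1R$, the claim follows from Lemma~\ref{lem1}. Otherwise, by (F2) and (F1), there are a subgroup $U'$ of finite index in $\pi_1Z$ and a finite cover $R'$ of $R$ such that
$$
G:=\langle U',\pi_1R'\rangle=U'*_A\pi_1R'
$$
and the convex core $C$ of $\wtl R/A$ embeds in $R'$. Here $C$ is a subsurface with geodesic boundary if $A$ is noncyclic, and it is a component of $\partial R'$ if $A$ is cyclic.

Let $E$ run over the components of the closure of $R'\setminus C$. Each has $\chi(E)<0$. Call the circles of $E\cap C$ {\em inner}, and let $\tau(E)$ be $\chi(E)$ plus the contributions of the other boundary circles of $E$ to $\tau(R')$. By Lemma~\ref{lem1}, the only lines that contribute to $\tau(A)$ come from the circles of $C\cap\partial R'$. Hence
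$$
0=\tau(R')=\tau(A)+\sum_E\tau(E) ,
$$
and it suffices to prove that $\tau(E)=0$ for each $E$.

The group $G$ is the fundamental group of a graph of groups with one vertex group $U'$, a vertex group $\pi_1E$ for each $E$, and an edge for each inner circle. Fix $E$, and represent each of its inner circles by an element $d\in A$. By Lemma~\ref{lem2}(b), there is $k\ge1$ such that each $d^k$ lies in the group of an orientable surface $S_d$ with $\pi_1S_d\le U'$. By (F3), there is a connected finite cover $\wht E\to E$ whose degree on every boundary circle is divisible by $k$.

Let $\delta$ be a boundary circle of $\wht E$ which covers an inner circle $d$ with degree $j$. By (F1), there is a finite cover $S_\delta$ of $S_d$ in which $d^j$ is represented by a simple closed geodesic. If this geodesic is a boundary circle, push it slightly into the interior. Glue $S_\delta$ to $\wht E$ by identifying this curve with $\delta$. Doing so for every $\delta$, we obtain a space $Z_E$.

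A two-sided essential simple closed curve in an orientable surface is not a proper power, so $\pi_1S_\delta\cap\langle d\rangle=\langle d^j\rangle$. Also, $\wht E\to E$ is a covering. Hence $\pi_1Z_E\to G$ is injective by (F4), and $Z_E$ is an amalgam. Lemma~\ref{lem2}(a) and (Z) give
$$
0=\tau(Z_E)=[\pi_1E:\pi_1\wht E]\,\tau(E)+\sum_\delta\tau(S_\delta)=[\pi_1E:\pi_1\wht E]\,\tau(E) ,
$$
as required.
\smallskip

(b) When $Z=S$, we can take each $S_d$ to be a finite cover of $S$. Let $d$ represent a boundary circle of $C$ and be nonperipheral in $S$. If the circle is inner, then $S_\delta\subset Z_E$ shows that $d$ is branching. If the circle lies in $\partial R'$, then $d$ fixes a line. In this case take an orientable finite cover $S_0$ of $S$ in which a power of $d$ is a simple closed geodesic, and attach an annulus to this geodesic along one boundary circle. The result is an amalgam, so $d$ is again branching.
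\end{proof}

\begin{lemma}\label{lem4}
Suppose that $Z$ is an amalgam, $K$ is a surface subgroup, and $A:=\pi_1Z\cap K$ is noncyclic and contains an element that is hyperbolic in $T$. Let $T_0\subseteq T$ be the minimal $A$-invariant subtree. Then $A_z\ne1$ for every binding vertex $z$ of $T_0$.
\end{lemma}

\begin{proof}
The graph $\Gamma:=A\backslash T_0$ is finite. Call a vertex or an edge of $\Gamma$ {\em trivial} if its group is trivial. Binding vertices and trivial piece vertices have the same degree in $\Gamma$ as in $T_0$, and this degree is at least two by minimality. Let $n_j$, $j=2,3$, be the number of trivial binding vertices of degree $j$ in $\Gamma$, and let $s$ be the sum of $\tau(A_p)$ over the piece vertices $p$ of $\Gamma$. By Lemma~\ref{lem3}(a) and \eqref{add},
\begin{equation}\label{c1}
0=\tau(A)=s-n_2-2n_3 .
\end{equation}

Take a $1$-resolution of $Z$ and let $\DD_0\subseteq\DD$ be the subgraph spanned by the vertices over $T_0$. The finite graph $\Delta:=A\backslash\DD_0$ has two vertices over each piece vertex of $\Gamma$, three edges over each binding vertex of degree three, and one edge over each binding vertex of degree two.

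Two subtrees of $T$ have connected or empty intersection, so every component of $\DD$ contains at most one component of $\DD_0$. Therefore the stabilizer in $A$ of a component of $\DD_0$ has the form $K\cap M$, where $M\le\pi_1Z$ is a surface subgroup. By Lemma~\ref{lem3}(a), this stabilizer has $\tau=0$ unless it is trivial. Let $m$ be the number of components of $\Delta$ for which it is trivial. We call these components {\em small}. They are finite trees with trivial vertex groups. Summing \eqref{add} over the components of $\Delta$ and using \eqref{c1}, we get
\begin{equation}\label{c2}
m=2s-n_2-3n_3=n_2+n_3 .
\end{equation}

Let $x$ be a vertex of $\Delta$ over $p$, and let $e$ be a trivial edge of $\Gamma$ at $p$. Call $(x,e)$ a {\em loose end} if the edge of $\DD$ that leaves $x$ in the direction of $e$ is not in $\DD_0$. This happens only when the binding vertex of $e$ has degree two, and then it happens for exactly one of the two vertices $x$ over $p$. So there are exactly $2n_2$ loose ends.

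If $x$ lies in a small component, then the degree of $x$ plus the number of loose ends at $x$ equals the degree of $p$, which is at least two. The degrees in a tree with $q$ vertices add up to $2q-2$. Hence every small component has at least two loose ends, and it has exactly two only if all its vertices lie over vertices of degree two. It follows that $m\le n_2$. In view of \eqref{c2}, we have $n_3=0$ and $m=n_2$. Thus every loose end belongs to a small component, and every small component has exactly two loose ends.

Consequently, both neighbors of a trivial binding vertex of $\Gamma$ are trivial piece vertices of degree two. The neighbors of these are in turn trivial binding vertices, which have degree two. If $n_2>0$, then $\Gamma$ is a circle with trivial groups and $A$ is cyclic. Therefore $n_2=n_3=0$.
\end{proof}

\begin{lemma}\label{lem5}
Suppose that $S$ is a surface. Then the axes in $\wtl S$ of any two branching elements are equal or disjoint. Hence these axes project to a finite, possibly empty, union $\Lambda$ of disjoint simple closed geodesics in the interior of $S$.
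\end{lemma}

\begin{proof}
Assume that the axes of branching elements $d$ and $d'$ cross. Let $S_0\subset Z$ and $S_0'\subset Z'$ be as in the definition for $d$ and $d'$, respectively. Let $\wtl Q\subset\wtl S$ be a piece of the universal cover of $Z'$ adjacent to the axis of $d'$, and let $Q\subset S_0'$ be its image. The stabilizer $\pi_1Q$ of $\wtl Q$ is noncyclic and contains a nontrivial power of $d'$.

One or two sides of the binding of $S_0'$ belong to $Q$. Choose a $1$-resolution of $Z'$ in which one copy of $Q$ is glued, along each of these sides, to the side that is not in $S_0'$. Let $K$ be the stabilizer of the component of the graph $\DD$ of this resolution that contains the corresponding copy of $\wtl Q$. In the tree of $Z'$, the only piece vertex common to this component and to the subtree dual to $\wtl S$ is $\wtl Q$. Hence
\begin{equation}\label{KQ}
K\cap\pi_1S_0'=\pi_1Q .
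\end{equation}

The group $A:=\pi_1Z\cap K$ contains $\pi_1S_0\cap\pi_1Q$, which has finite index in $\pi_1Q$. So $A$ is noncyclic and contains a nontrivial power of $d'$. Let $z$ be the binding vertex of the tree of $Z$ given by the axis of $d$. Since the two axes cross, this power of $d'$ is hyperbolic in the tree of $Z$ and its axis passes through $z$. By Lemma~\ref{lem4}, $A_z\ne1$, so $K$ contains a nontrivial power of $d$. By \eqref{KQ}, so does $\pi_1Q$. Then the axis of $d$ lies in the convex set $\wtl Q$ and cannot cross the axis of $d'$, a contradiction.

The last assertion follows because the set of axes is $\pi_1S$-invariant and a compact hyperbolic surface contains only boundedly many disjoint simple closed geodesics.
\end{proof}

\begin{lemma}\label{lem6}
The pair $(F,\A)$ is not rigid.
\end{lemma}

\begin{proof}
Assume that it is rigid. By Theorem~A it contains a surface $S$, which we may take to be orientable. Since $\chi(S)<0=\tau(S)$, there is a boundary line $\ell$ of $S$ with $t(\ell)\ne0$. Cut $S$ along the multicurve $\Lambda$ of Lemma~\ref{lem5}. Let $\wtl P\subseteq\wtl S$ be the resulting region that contains $\ell$, and let $P$ be the compact surface it covers. As $\chi(P)<0$, there is $g\in\pi_1P$ with $g\ell\ne\ell$.

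Choose a subgroup of finite index in $F$ that contains $F_\ell$ and does not contain $g$, and take $\wht F$ inside it as in Theorem~B. Then $\ell$ is a line of the concise irreducible pair $(\wht F,\A\setminus\wht Fg\ell)$. By Theorem~A, this pair contains a surface $R$ that has $\ell$ as a boundary line. We regard $R$ as a surface in $(F,\A)$. The line $g\ell$ is not a boundary line of $R$, and $t(g\ell)=t(\ell)\ne0$. By Lemma~\ref{lem1}, no nontrivial element of $\pi_1R$ fixes $g\ell$.

Put $A:=\pi_1S\cap\pi_1R$. Then $A_\ell\ne1$ and $A_{g\ell}=1$. If $A$ were cyclic, we would have $\tau(A)=t(\ell)[F_\ell:A]\ne0$, contrary to Lemma~\ref{lem3}(a). So the convex core $C$ of $\wtl R/A$ is a compact surface with $\chi(C)<0$, and $A_\ell$ is the group of one of its boundary circles.

Now consider the cover $S_A:=\wtl S/A$ of $S$, and let $\Lambda_A$ be the preimage of $\Lambda\cup\partial S$ in it. By Lemma~\ref{lem3}(b), the boundary circles of $C$ are represented in $S_A$ by closed components $\delta_1,\dots,\delta_j$ of $\Lambda_A$. These are distinct, because the boundary subgroups of $C$ are pairwise nonconjugate maximal cyclic subgroups of $A$. Let $\delta_1$ be the one that corresponds to $A_\ell$. Since the circles bound $C$, we have
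\begin{equation}\label{mod2}
[\delta_1]+\dots+[\delta_j]=0\quad\text{in } H_1(A;\mathbb Z/2) .
\end{equation}

The component of $S_A$, cut along $\Lambda_A$, that contains $\delta_1$ is the cover of $P$ with group $A\cap\pi_1P$. This cover has infinite degree because $A_{g\ell}=1$. Hence there is a proper ray in $S_A$ that starts on the boundary circle $\delta_1$ and is otherwise disjoint from $\Lambda_A$. Intersection with this ray defines a homomorphism $H_1(A;\mathbb Z/2)\to\mathbb Z/2$ which takes the value $1$ on $\delta_1$ and $0$ on $\delta_2,\dots,\delta_j$. This contradicts \eqref{mod2}.
\end{proof}

From now on we do not assume (Z).

\begin{lemma}\label{lem7}
Every rigid pair contains two admissible multisurfaces of the same degree and different Euler characteristics.
\end{lemma}

\begin{proof}
Let $(F,\A)$ be rigid. By Lemma~\ref{lem6}, no function $t$ has property (Z). So some rational linear relation among the vectors $(\deg_oS)_o$ of surfaces $S$ is not satisfied by the numbers $\chi(S)$. Clearing denominators and separating the positive terms from the negative ones, we obtain multisurfaces $S'$ and $S''$ with the same degree vector $(x_o)_o$ and with $\chi(S')\ne\chi(S'')$.

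Let $\wht F$ be as in Theorem~B and put $m:=[F:\wht F]$. For each orbit $o$, pick $\ell\in o$ and put $d_o:=[F_\ell:\wht F_\ell]$. By Theorem~A, the pair $(\wht F,\A\setminus\wht F\ell)$ contains an admissible multisurface $S_o$, say of degree $n_o$. As a multisurface in $(F,\A)$, it has degree $n_o(m-d_o)$ over $o$ and degree $n_om$ over every other orbit. Let $N$ be a common multiple of the numbers $n_od_o$. The union of $N$ copies of $S'$ and $Nx_o/(n_od_o)$ copies of each $S_o$ is admissible of degree $Nm\sum_ox_o/d_o$. The same holds with $S''$ in place of $S'$, and the two Euler characteristics differ.
\end{proof}

\section{Assembling surfaces and complexes}

The next lemma passes from the vertices of the JSJ decomposition to the whole pair. When no vertex is rigid, this construction is due to Wilton, see \cite{W18} and \cite[Lemma 9.3]{W24}.

\begin{lemma}\label{lem8}
In the notation of Theorem~C, let $v$ run over representatives of $F\backslash V_1$, and let $S_v$ be an admissible multisurface of degree $n_v$ in $(F_v,\A_v)$. Then $(F,\A)$ contains an admissible multisurface $S$, of some degree $n$, with
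$$
\frac{\chi(S)}{n}=\sum_v\frac{\chi(S_v)}{n_v} .
$$
\end{lemma}

\begin{proof}
All components of the $S_v$ have $\chi<0$. The group of a boundary circle of $S_v$ fixes an edge of $J$, and so it has finite index in $F_z$, where $z\in V_0$ is an end of this edge. By (F3), we can replace the components by finite covers so that this index is the same number $N$ for all boundary circles. We can also arrange that $N$ is divisible by $[F_z:F_\ell]$ whenever a line $\ell$ is mapped to $z$. Taking suitable numbers of copies of these covers, we make all $S_v$ admissible of a common degree $n$ divisible by $2N$, without changing the ratios $\chi(S_v)/n_v$.

For each orbit of lines, take a representative $\ell$, mapped to $z$ say, and introduce $n[F_z:F_\ell]/N$ annuli whose group is the subgroup of index $N$ in $F_z$. One boundary circle of each annulus is assigned to $\ell$ and will remain a boundary circle. The other is to be glued at the side $\ell$ of $z$.

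Let $z$ run over representatives of $F\backslash V_0$. It has finitely many sides. Over an $F_z$-orbit of $m$ sides there are $nm/N$ circles to be glued. The group $F_z$ centralizes the group of each circle and is transitive on the orbit, so each circle may be attached at any side in the orbit. Attach $n/N$ circles at each side. Order the sides of $z$ cyclically, and glue half of the circles at each side to half of the circles at the next side. There are at least two sides, so circles that are glued together lie at different sides.

Let $S$ be the resulting compact surface, and let $J^+$ be the tree $J$ with a leaf added at $z$ for every line mapped to $z$. The Bass--Serre tree of each component of $S$ maps locally injectively to $J^+$. At the vertices of $V_1$ this holds because the $S_v$ are multisurfaces, and at the vertices of $V_0$ it holds by the choice of the gluing. By (F4), the components of $S$ are $\pi_1$-injective, and the boundary components of their universal covers map injectively to $\A$. So $S$ is a multisurface in $(F,\A)$. It has degree $n$ over each orbit of lines, and $\chi(S)=\sum_v\chi(S_v)$.
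\end{proof}

We now turn to complexes with prescribed invariants.

\begin{lemma}\label{lem9}
For any integer $\gamma\ge3$ and any $\varepsilon>0$, there are a rational number $\ph\in(0,\varepsilon)$ and a finite 2-connected graph $L$ of girth at least $\gamma$ with the following property. If a nonempty subgraph of $L$ has $v$ vertices, $e$ edges and minimal degree at least two, then $v-2\ge\ph e$, and equality holds for $L$ itself.
\end{lemma}

\begin{proof}
By \cite{ES}, there is a finite regular graph $L_0$ of girth at least $\gamma$ and degree greater than $\max(2,2/\varepsilon)$. Let $L$ be a 2-connected subgraph of $L_0$ that minimizes $(v-2)/e$, and let $\ph\in(0,1)$ be the minimum. Consider a connected subgraph of $L_0$ of minimal degree at least two, with $j$ blocks having $v_1,\dots,v_j$ vertices. Then $v-2=\sum_i(v_i-2)+(j-1)$, and at most $j-1$ of the blocks are single edges. Hence $v-2\ge\ph e$. For a disconnected subgraph we add these inequalities. Applying the inequality to $L_0$ gives $\ph<\varepsilon$.
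\end{proof}

A {\em page of type $(w,\alpha)$} is a branched 2-complex $P$, homeomorphic to a compact connected surface with boundary, such that
$$
\Area(P)=\alpha,\qquad \alpha+\chi(P^{(1)})=w .
$$
Its {\em ratio} is $w/\alpha$. Let $\alpha\ge1$ and $w$ be integers. A page of type $(w,\alpha)$ with one boundary circle of prescribed length exists if $w\le\alpha$: use one face on a surface of Euler characteristic $w-\alpha+1$. It can be taken standard if $w\le1$: use $\alpha$ faces on a surface of Euler characteristic $w$. For three boundary circles, the corresponding conditions are $w\le\alpha-2$ and $w\le-1$.

\begin{lemma}\label{lem10}
Suppose that rational numbers $a,b,c$ satisfy \eqref{range}. Then there is a connected visibly irreducible branched 2-complex $X$ with $(\sigma_-(X),\sigma_+(X),\rho_+(X))=(a,b,c)$. It can be taken standard if $c<0$, or if $b=c$ and both $a$ and $b$ are ratios of standard pages with one boundary circle.
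\end{lemma}

\begin{proof}
Let $\beta$ be a circle with one edge. Glue to $\beta$ two pages of ratio $a$ and two pages of ratio $b$, each along its only boundary circle. If $b=c$, this is our complex $X$, and we put $G:=\varnothing$.

If $a<b<c<1$, we enlarge it as follows. Take $L$ and $\ph$ from Lemma~\ref{lem9}, and choose integers $m,\alpha\ge1$ and $w$ with
\begin{equation}\label{par}
\frac m\alpha=\frac{c-a}{1-\ph},\qquad \frac w\alpha=a+\frac m\alpha .
\end{equation}
We take $\gamma$ so large and $\varepsilon$ so small that $a+2m/(\gamma\alpha)\le b$, that $w/\alpha<1$, and that $w/\alpha<0$ if $c<0$. Multiplying $m,\alpha,w$ by two, we may assume that $w\le\alpha-2$.

Let $\Theta$ be the graph with two vertices and with an edge $e_u$ from the first to the second for each vertex $u$ of $L$. Every edge $uu'$ of $L$ defines a loop $e_ue_{u'}^{-1}$ in $\Theta$. Let $G$ be the cover of $\Theta$ with deck group $H_1(\Theta;\mathbb Z/m)$. The loops lift to a family of immersed loops of length $2m$ in $G$, whose corners form a copy of $L$ at every vertex of $G$. Attach a page of type $(w,\alpha)$ along each loop of this family. One of these pages is taken with three boundary circles, and its two other circles are glued to $\beta$. This defines $X$.

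In both cases $X$ is connected. Its links are circles, subdivisions of $L$, and, at the vertex of $\beta$, a subdivision of a graph with two vertices joined by at least four edges. So $X$ is visibly irreducible. The pages can be chosen standard in the cases listed in the lemma.
\smallskip

Let $Y\to X$ be essential, and suppose that all links of $Y$ are nonempty and have minimal degree at least two. This covers closed surfaces and the foldings of visibly irreducible complexes. The corners at a vertex of $Y$ map injectively to $X$. So over the interior of each page $P$ the map is a branched covering, of some degree $k_P\ge0$, with branch points only at centers of faces. Let $Y_G$ and $Y_\beta$ be the preimages of $G$ and $\beta$. The graph $Y_\beta$ has no vertex of degree less than two, and its components are $\pi_1$-injective in $\beta$. Hence $\chi(Y_\beta)=0$. Writing $(w_P,\alpha_P)$ for the type of $P$, we obtain
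\begin{equation}\label{avg}
\kappa(Y)=\frac{\chi(Y_G)+\sum_Pk_Pw_P}{\sum_Pk_P\alpha_P} .
\end{equation}

Let $k$ be the sum of the $k_P$ over the pages attached to $G$. The link in $Y$ of a vertex $y\in Y_G$ is a subdivision of a graph $L_y$ of minimal degree at least two, which maps to $L$ injectively on edges. If $L_y$ has $v_y$ vertices and $e_y$ edges, then
$$
\sum_ye_y=2mk,\qquad -\chi(Y_G)=\tfrac12\sum_y(v_y-2) .
$$
If $k=0$, then $Y_G$ is empty and $\kappa(Y)\in[a,b]$ by \eqref{avg}. If $k>0$, put $r:=-\chi(Y_G)/(mk)$. By \eqref{par} and \eqref{avg}, $\kappa(Y)$ is a weighted average of $a$, $b$ and
\begin{equation}\label{third}
\frac{w-mr}{\alpha}=a+(1-r)\frac m\alpha .
\end{equation}

If $Y\to X$ is a branched immersion, then each $L_y$ is a subgraph of $L$. So $r\ge\ph$, and \eqref{third} is at most $c$. Folding an essential map preserves the curvature, so $\rho_+(X)\le c$. If $Y$ is a closed surface, then each $L_y$ is a circle that maps to a closed trail in $L$, so $v_y=e_y\ge\gamma$. Then $1-2/\gamma\le r\le1$, and \eqref{third} lies in $[a,b]$. Hence $a\le\sigma_-(X)\le\sigma_+(X)\le b$.

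The two pages of ratio $a$ form a closed surface of curvature $a$ embedded in $X$, and likewise for $b$. If $b<c$, then the union of $G$, $\beta$ and the pages attached to $G$ is a visibly irreducible subcomplex with $r=\ph$, whose curvature is $c$. So all three bounds are attained.
\end{proof}

\section{Proofs of Theorems~\ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th1}]
Put $s:=\sigma_-(X)=\sigma_+(X)$, and let $Y\to X$ be essential with $Y$ irreducible. We must show that $\kappa(Y)=s$. The curvature of a disjoint union is a weighted average of the curvatures of its components, so we may assume that $Y$ is connected. Let $(F,\A)$ be its pair. Every closed surface that maps essentially to $Y$ also maps essentially to $X$, and so has curvature $s$.

If $F$ is cyclic, then $\kappa(Y)=1$. Two distinct lines $\ell,\ell'$ are the boundary lines of an annulus with group $F_\ell\cap F_{\ell'}$. It gives a closed surface of curvature $1$, so $s=1$.

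Let $F$ be noncyclic, and apply Theorem~C. Suppose that $(F_v,\A_v)$ is rigid for some $v\in V_1$. Choose admissible multisurfaces at the other orbits of $V_1$ by Theorem~A, and at $v$ use in turn the two multisurfaces of Lemma~\ref{lem7}. Lemma~\ref{lem8} then gives two admissible multisurfaces in $(F,\A)$ with different values of $\chi(S)/n$. By \eqref{adm} they have different curvatures, which is impossible.

Hence every $(F_v,\A_v)$ is the pair of a compact surface $S_v$, and this surface is admissible of degree $1$ in it. The stabilizers of the edges of $J$ and of the vertices in $V_0$ are infinite cyclic, so Lemma~\ref{lem8} gives an admissible multisurface $S$ with
$$
\frac{\chi(S)}n=\sum_v\chi(F_v)=\chi(F)=\chi(Y^{(1)}) .
$$
By \eqref{adm} its curvature is $\kappa(Y)$. Therefore $\kappa(Y)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(a) Existence is given by Lemma~\ref{lem10}. Conversely, let $(a,b,c)$ be the triple of an irreducible branched complex $X$. Closed surfaces are irreducible, and an irreducible complex $Y$ has $\chi(Y^{(1)})\le0$. So $a\le b\le c\le1$. The equalities $c=1$ and $b=1$ say that the infimum of $-\chi(Y^{(1)})/\Area(Y)$ over the relevant class of complexes is zero. This does not depend on the areas of the faces of $X$, so \eqref{one} also holds for branched complexes. Thus, if $b<c$, then $c<1$ by \eqref{one} and $a<b$ by Theorem~\ref{th1}. This proves \eqref{range}.
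\smallskip

(b) If $b=c$, replace $a$ and $b$ by numbers from $\{-2,-1,0,\frac13,\frac12,1\}$ that compare in the same way with each other and with $0$ and $1$, and apply Lemma~\ref{lem10}.

Let $a<b<c<1$. By (a), every complex with $\sigma_+<\rho_+$ satisfies $\sigma_-<\sigma_+<\rho_+<1$. So it suffices to find standard complexes with $\sigma_+<\rho_+$ for each of the seven possible triples of signs. The triple $(-,-,-)$ is given by Lemma~\ref{lem10}.

For the next three triples we use \cite[Theorem B]{W24}. It says that an irreducible standard complex has $\sigma_+<0$ if it satisfies C(7), has $\sigma_+\le0$ if it is locally CAT(0), and has $\rho_+\le0$ if it is the presentation complex of a torsion-free one-relator group. Take a C(7) presentation on two generators whose relators are not proper powers and contain all reduced words of length two as subwords. Its complex is visibly irreducible. With one relator we have $\kappa=0$, and the signs are $(-,-,0)$. With two relators we have $\kappa=\frac12$, and the signs are $(-,-,+)$. The product of two theta graphs is visibly irreducible and locally CAT(0), contains a torus, and has Euler characteristic $1$. Its signs are $(-,0,+)$.

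Finally, let $X_n$ be the 2-skeleton of the simplex with $n\ge6$ vertices. An essential closed surface of area $\alpha$ over $X_n$ has $3\alpha/2$ edges and at most $\alpha$ vertices. So $\sigma_+(X_n)\le\frac12$, and the boundary of a tetrahedron attains this value. On the other hand,
$$
\rho_+(X_n)\ge\kappa(X_n)=\frac{1+\binom{n-1}{3}}{\binom n3}>\frac{n-3}{n}\ge\frac12 .
$$
After an essential surface is folded, the link of each vertex $y$ has $v_y\le n-1$ vertices and $e_y\ge v_y$ edges. Hence $\frac12(v_y-2)\le e_y\big(\frac12-\frac1{n-1}\big)$. Since $\sum_ye_y=3\alpha$, it follows that
$$
\sigma_-(X_n)\ge\frac3{n-1}-\frac12 .
$$
Thus $X_6$ has signs $(+,+,+)$. The complex $X_7$ contains the seven-vertex triangulation of the torus, so its signs are $(0,+,+)$. For large $n$, the complex $X_n$ contains a triangulated surface of genus two, and its signs are $(-,+,+)$.
\end{proof}

We close with the part of the question that is left open. For standard complexes with $\rho_+\ge0$, Theorem~\ref{th2} describes the possible equalities and inequalities between the invariants, $0$ and $1$, but not the exact set of triples. The construction of Lemma~\ref{lem10} uses faces of large area in this range, and it would be of interest to know which further restrictions appear when every face has area one.

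\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, {\em Covering theory for graphs of groups}, J. Pure Appl. Algebra {\bf 89} (1993), 3--47.

\bibitem{Cal} D. Calegari, {\em Stable commutator length is rational in free groups}, J. Amer. Math. Soc. {\bf 22} (2009), 941--961.

\bibitem{Cas} C. H. Cashen, {\em Splitting line patterns in free groups}, Algebr. Geom. Topol. {\bf 16} (2016), 621--673.

\bibitem{ES} P. Erd\H{o}s and H. Sachs, {\em Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe {\bf 12} (1963), 251--257.

\bibitem{Git} R. Gitik, {\em Ping-pong on negatively curved groups}, J. Algebra {\bf 217} (1999), 65--72.

\bibitem{Hall} M. Hall, Jr., {\em Coset representations in free groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

\bibitem{How} A. G. Howson, {\em On the intersection of finitely generated free groups}, J. London Math. Soc. {\bf 29} (1954), 428--434.

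\bibitem{Scott} P. Scott, {\em Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) {\bf 17} (1978), 555--565.

\bibitem{W12} H. Wilton, {\em One-ended subgroups of graphs of free groups with cyclic edge groups}, Geom. Topol. {\bf 16} (2012), 665--683.

\bibitem{W18} H. Wilton, {\em Essential surfaces in graph pairs}, J. Amer. Math. Soc. {\bf 31} (2018), 893--919.

\bibitem{W22} H. Wilton, {\em Rationality theorems for curvature invariants of 2-complexes}, arXiv:2210.09841.

\bibitem{W24} H. Wilton, {\em Rational curvature invariants for 2-complexes}, Proc. R. Soc. A {\bf 480} (2024); arXiv:2210.09853.

\bibitem{Wise} D. T. Wise, {\em Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. {\bf 51} (2000), 107--129.

\end{thebibliography}

\end{document}
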